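# A near-optimal bound in the Łuczak–Thomassé paired VC-dimension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak and Thomassé proved that a paired hypergraph with fractional transversality at most $\tau$ and paired VC-dimension at most $d$ has chromatic number at most some $f(\tau,d)$. They asked whether a polynomial bound holds. We prove that $f(\tau,d)=O_d(\tau^{d+1}\log^3\tau)$, and that for all $\tau\ge3$ and all large $d$,
$$d^{-16}\,\tau^{d+1-1/d}\le f(\tau,d)\le \tau^{d+1}e^{O(\sqrt{d\log\tau})}.$$
We also show that, for every graph $H$ of chromatic threshold $0$, the $N$-vertex $H$-free graphs of minimum degree at least $cN$ have chromatic number polynomial in $1/c$.

## 1. Introduction

All graphs and set systems are finite. Logarithms are natural, and $C$ denotes an absolute constant that may change from line to line.

A *paired hypergraph* consists of a ground set $V$ and a graph $G$ whose vertices $v$ are nonempty sets $A_v\subseteq V$. Its *fractional transversality* $\tau^*$ is the least total weight of a nonnegative weighting of $V$ that gives every $A_v$ weight at least $1$.

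Name the ends of each edge $e$ arbitrarily as $e^0,e^1$. The *cells* of edges $e_1,\dots,e_k$ are the sets
$$C_\sigma=\bigcap_{i=1}^k A_{e_i^{\sigma_i}},\qquad \sigma\in\{0,1\}^k .$$
The edges are *shattered* if all $2^k$ cells are nonempty. The *paired VC-dimension* is the largest size of a shattered set of edges. Let $f(\tau,d)$ be the supremum of $\chi(G)$ over paired hypergraphs with $\tau^*\le\tau$ and paired VC-dimension at most $d$.

### Previous results

The main theorem of Łuczak and Thomassé [10, Theorem 5] says that $f(\tau,d)$ is finite. They state no explicit bound. They pose the growth of $f$ as an open problem, writing: "We do not even know if polynomial bound is achievable." Their proof uses a "booster tree" with branching about $2^d$ and depth about $\varepsilon^{-1}\log\tau$. Here $\varepsilon$ must be small enough to control cells of measure about $\tau^{-d}$, so a direct reading gives a bound exponential in $\tau^d$.

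Allen, Böttcher, Griffiths, Kohayakawa and Morris [1, Proposition 26] proved a counting version of the theorem and used it to determine the chromatic threshold of every graph. Balogh, Butterfield, Hu, Lenz and Mubayi [2] extended the method to hypergraphs. Gishboliner and Wei [5] recently characterised the uniform hypergraphs of chromatic threshold $0$ using weak regularity. See [7] for a survey of the area.

Near-linear bounds on the transversal number are known for ordinary VC-dimension [6] and for the VC-dimension of tri-hypergraphs [3], but these are different parameters. I know of no earlier bound on $f$ that is polynomial in $\tau$ or singly exponential in $d$. In the other direction, Kneser graphs and Lovász's theorem [9] give $f(3,d)=\Omega(2^d)$.

### New results

**Theorem 1.** For all $\tau\ge3$ and $d\ge1$:

- (a) $f(\tau,d)\le C d^{6}(32\tau)^{d+1}\log^3\tau$;
- (b) $f(\tau,d)\le \tau^{d+1}\exp\big(C\sqrt{d\log\tau}\big)$.

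Both bounds hold even if one only assumes that no *matching* of $d+1$ edges is shattered.

**Theorem 2.** There is $d_0$ such that for all $d\ge d_0$ and all $\tau\ge3$,
$$f(\tau,d)\ge d^{-16}\,\tau^{d+1-1/d}.$$
In the examples, adjacent sets are disjoint.

Thus $f$ is polynomially bounded in $\tau$ for each fixed $d$, and for $d\ge d_0$ the optimal exponent lies between $d+1-1/d$ and $d+1$. In $d$ the growth is exponential, with an exactly determined base:
$$\lim_{d\to\infty}f(\tau,d)^{1/d}=\tau\qquad\text{for every }\tau\ge3 .$$

A graph $H$ is *near-acyclic* if it has an independent set $S$ such that $H-S$ is a forest and every $s\in S$ has neighbours in at most one colour class of each tree of $H-S$. By [1], these are exactly the graphs of chromatic threshold $0$. This means that for each $c>0$, the $N$-vertex $H$-free graphs of minimum degree at least $cN$ have bounded chromatic number. Bounds polynomial in $1/c$ were known in special cases, such as the pentagon [12]. We obtain one in every case.

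**Theorem 3.** Let $H$ be near-acyclic with $h$ vertices, and let $0<c\le1/3$. Every $N$-vertex graph with minimum degree at least $cN$ and no subgraph isomorphic to $H$ has chromatic number at most $c^{-Ch^2}$.

### Idea of the upper bound

Sets that contain a common random point usually have a large intersection. This is the principle of dependent random choice [4]. It does not apply directly here, because the two ends of an edge may be disjoint.

We therefore attach to a random point $x$, one at a time, edges both of whose ends behave *as if* they contained $x$. The minimax theorem reduces each step to a problem about one fixed distribution of test sets. An $\varepsilon$-net argument shows that, if the step fails, a significant part of $G$ can be coloured cheaply. Each step multiplies the error by only $O(\tau)$.

Sections 2–4 prove Theorem 1, Section 5 proves Theorem 3, and Section 6 proves Theorem 2. In the upper bounds, different vertices may carry the same set.

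## 2. A net lemma

In this section $(V,\mu)$ is a finite probability space, $0<\theta\le\varepsilon\le1$, and $0<\xi\le1$. Put
$$\theta'=(1+\xi)\theta,\qquad J=\frac{24\,\varepsilon\log(e/\varepsilon)}{\xi^2\theta}\ge24 .$$
A set $Y\subseteq V$ *separates* $A$ and $A'$ if one of $\mu(A\cap Y)$ and $\mu(A'\cap Y)$ is less than $\theta$ and the other is at least $\theta'$.

The first lemma is proved by Littlestone's Winnow algorithm [8].

**Lemma 4.** Let $\mathcal Y$ be a family of at most $m$ subsets of $V$. Let $\mathcal A$ be a family of sets of measure $\varepsilon$, any two of which are separated by a member of $\mathcal Y$. Then $|\mathcal A|\le(m+1)^J$.

*Proof.* Put $\bar\theta=(1+\xi/2)\theta$ and $\lambda=\xi/6$. Given $A\in\mathcal A$, start with the constant function $g=\varepsilon$ on $V$. As long as some $Y\in\mathcal Y$ permits it, perform one of the following updates.

- If $\int_Yg\,d\mu\le\bar\theta$ and $\mu(A\cap Y)\ge\theta'$, multiply $g$ by $e^{\lambda}$ on $Y$.
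- If $\int_Yg\,d\mu>\bar\theta$ and $\mu(A\cap Y)<\theta$, multiply $g$ by $e^{-\lambda}$ on $Y$.

The potential $\int_Vg\,d\mu-\int_A\log g\,d\mu$ is nonnegative, and initially equals $\varepsilon\log(e/\varepsilon)$. The two updates change it by at most $(\lambda+\lambda^2)\bar\theta-\lambda\theta'$ and $-(\lambda-\lambda^2)\bar\theta+\lambda\theta$, respectively. Both expressions equal
$$\lambda\theta\big(\lambda(1+\xi/2)-\xi/2\big)\le-\xi^2\theta/24 .$$
So there are at most $J$ updates.

The final function $g$ is determined by the sequence of sets $Y$ used, since the current $g$ and $Y$ determine the direction of each update. Hence there are at most $(m+1)^J$ final functions. Two sets separated by some $Y\in\mathcal Y$ cannot have the same final function, since $Y$ would permit a further update for one of them. ∎

Now let $\Omega$ be a finite probability space and let $p,\rho\in(0,1]$. Suppose that each $\omega\in\Omega$ comes with a real number $\varphi(\omega)$ and a measure $q_\omega$ of total mass at most $1$ on the power set of $V$. For $A\subseteq V$, say that

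- $\omega$ *accepts* $A$ if $q_\omega\{Y:\mu(A\cap Y)<\theta\}<\varphi(\omega)$;
- $\omega$ *strongly accepts* $A$ if $q_\omega\{Y:\mu(A\cap Y)<\theta'\}\le\varphi(\omega)-\rho$.

Call $A$ *heavy* if $\mu(A)=\varepsilon$ and a random $\omega$ strongly accepts $A$ with probability at least $p$.

**Lemma 5.** Put $y=J/p$. There is a set of at most $21y\log(2y/\rho)$ elements of $\Omega$ such that every heavy set is accepted by one of them.

*Proof.* The first step follows the proof of the net theorem in [3]. Let $\Lambda=\log(2y/\rho)\ge\log48$ and $n=\lceil20y\Lambda\rceil\le21y\Lambda$. Suppose that no set of at most $n$ elements works.

Draw $\omega_1,\dots,\omega_n$ independently. Call $I\subseteq[n]$ *realised* if some heavy set $A_I$ is strongly accepted by every $\omega_i$ with $i\in I$ and accepted by no $\omega_i$ with $i\notin I$.

Fix $I$ and expose the $\omega_i$ with $i\notin I$. By assumption, some heavy set is accepted by none of them. The remaining $\omega_i$ all strongly accept this set with probability at least $p^{|I|}$. So the expected number of realised sets is at least $(1+p)^n$. Fix an outcome with at least this many.

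Let $I\ne I'$ be realised, and say $i\in I\setminus I'$. Then
$$q_{\omega_i}\{Y:\mu(A_{I'}\cap Y)<\theta\}\ \ge\ \varphi(\omega_i)\ \ge\ q_{\omega_i}\{Y:\mu(A_I\cap Y)<\theta'\}+\rho .$$
Hence the sets that separate $A_I$ and $A_{I'}$ have $q_{\omega_i}$-measure at least $\rho$.

Add mass to each $q_{\omega_i}$ to make it a probability measure, and draw $\lceil2n/\rho\rceil$ sets from each. Since $4^ne^{-2n}<1$, some outcome gives at most $3n^2/\rho$ sets that separate all pairs $A_I,A_{I'}$. Lemma 4 now gives $(1+p)^n\le(2n/\rho)^{2J}$. As $\log(1+p)\ge p/2$, we get
$$n\le4y\log(2n/\rho)\le4y\big(\Lambda+\log(21\Lambda)\big)\le12y\Lambda,$$
a contradiction. ∎

## 3. The main argument

Fix integers $k,\Delta\ge1$ and put $\eta=1/(4k)$. A *block* is a nonempty subgraph of $G$ of minimum degree at least $\Delta$. A graph containing no block is $\Delta$-colourable. By *random edges* of blocks $D_1,\dots,D_j$ we mean independent, uniformly chosen edges $e_i\in E(D_i)$.

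Let $G$ have vertex set $U$, and let $(V,\mu)$ and $(X,\nu)$ be finite probability spaces. Suppose that every $v\in U$ has a set $A_v\subseteq V$ of measure exactly $\varepsilon$ and a set $X_v\subseteq X$. On a first reading one may take $X=V$, $\nu=\mu$ and $X_v=A_v$. For $S\subseteq U$ write
$$A_S=\bigcap_{v\in S}A_v,\qquad X_S=\bigcap_{v\in S}X_v,$$
with $A_\emptyset=V$ and $X_\emptyset=X$.

**Proposition 6.** Let $W\ge1$ and $0<3\theta\le\varepsilon$. Put
$$\gamma=\tfrac14(32W)^{-k},\qquad y=\frac{192k^2W\varepsilon\log(e/\varepsilon)}{\theta},\qquad n=21y\log(2y/\gamma).\tag{1}$$
Assume the following.

- **(H1)** For every $S\subseteq U$ with $\mu(A_S)<3\theta$, we have $\nu(X_S)\le\gamma$.
- **(H2)** For every $R\subseteq U$ with $\chi(G[R])\le\Delta n$, there are weights $w_v\ge0$, for $v\in U\setminus R$, such that
$$\sum_vw_v\le W\qquad\text{and}\qquad\int\min\Big(1,\sum_vw_v1_{X_v}\Big)\,d\nu\ge1-\eta .$$

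Then there are blocks $D_1,\dots,D_k$ such that, with probability at least $1/2$, all cells of their random edges have $\mu$-measure at least $\theta$.

*Proof.* Blocks exist, since otherwise (H2) would fail for $R=U$.

For a sequence of blocks $\mathbf D=(D_1,\dots,D_j)$, a set $S\subseteq U$ and $s>0$, let
$$b_s(\mathbf D,S)=\mathbb E\,\big|\{\sigma\in\{0,1\}^j:\mu(A_S\cap C_\sigma)<s\}\big|,$$
where the $C_\sigma$ are the cells of random edges of $\mathbf D$. For $j=0$ the only cell is $V$. Appending a block $D'$ gives
$$b_s((\mathbf D,D'),S)=\mathbb E_{uv\in E(D')}\big[b_s(\mathbf D,S\cup\{u\})+b_s(\mathbf D,S\cup\{v\})\big].\tag{2}$$

Put $\theta_j=(1+1/k)^{k-j}\theta$ and $\gamma_j=(32W)^j\gamma$. Note that $\theta\le\theta_j<3\theta$ for $0\le j\le k$.

**Claim.** For each $0\le j\le k$ there is a measure $P_j$ on pairs $\omega=(x,\mathbf D)$, where $x\in X$ and $\mathbf D$ is a sequence of $j$ blocks, with the following properties. Its total mass is $1-2j\eta$, its $x$-marginal is at most $\nu$ pointwise, and
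$$\int1_{X_S}(x)\,b_{\theta_j}(\mathbf D,S)\,dP_j\le\gamma_j\qquad\text{for all }S\subseteq U.\tag{3}$$

The Claim implies the proposition. Indeed, $P_k$ has mass $1/2$ and $\gamma_k=1/4$, so (3) with $S=\emptyset$ gives a sequence $\mathbf D$ with $b_\theta(\mathbf D,\emptyset)\le1/2$. Markov's inequality finishes the argument.

For $j=0$, take $P_0=\nu$ and use (H1). Now suppose that $j<k$ and $P_j$ is given.

*Step 1: minimax.* Let $\mathcal P$ be the set of measures on triples $(x,\mathbf D,D')$ that have mass $1-2(j+1)\eta$ and whose $(x,\mathbf D)$-marginal is at most $P_j$. This is a nonempty polytope, and the left side of (3) is linear in the measure. By the minimax theorem, it suffices to fix a probability distribution $\pi$ on subsets of $U$ and find $P\in\mathcal P$ with
$$\mathbb E_{S\sim\pi}\int1_{X_S}(x)\,b_{\theta_{j+1}}((\mathbf D,D'),S)\,dP\le\gamma_{j+1}.\tag{4}$$

*Step 2: the choice of $P$.* For $\omega=(x,\mathbf D)$ and $v\in U$, define
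$$a(\omega,v)=\mathbb E_{S\sim\pi}\,1_{X_S}(x)\,b_{\theta_{j+1}}(\mathbf D,S\cup\{v\}).$$
Define $a^+(\omega,v)$ in the same way with $\theta_j$ in place of $\theta_{j+1}$. Applying (3) to $S\cup\{v\}$ and averaging over $S$ gives
$$\int1_{X_v}(x)\,a^+(\omega,v)\,dP_j\le\gamma_j\qquad\text{for all }v\in U.\tag{5}$$

Let
$$\ell(\omega)=\min_{\text{blocks }D'}\ \max_{v\in V(D')}a(\omega,v),$$
and let $D'(\omega)$ attain the minimum. The set $\{v:a(\omega,v)<\ell(\omega)\}$ contains no block, so
$$\chi\big(G[\{v:a(\omega,v)<\ell(\omega)\}]\big)\le\Delta.\tag{6}$$

Discard from $P_j$ the mass $2\eta$ on which $\ell$ is largest. That is, write $P_j=Q+Q'$ with $Q'$ of mass $2\eta$, in such a way that for some $\lambda\ge0$ we have $\ell\le\lambda$ on the support of $Q$ and $\ell\ge\lambda$ on the support of $Q'$. Put
$$\psi=\min(\ell,\lambda),\qquad L=\int\psi\,dP_j=\int\ell\,dQ+2\eta\lambda.\tag{7}$$

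Let $P\in\mathcal P$ be the image of $Q$ under $\omega\mapsto(\omega,D'(\omega))$. By (2), the left side of (4) is at most $2\int\ell\,dQ\le2L$. It therefore suffices to prove $L\le16W\gamma_j$.

Suppose instead that $L>16W\gamma_j$. Consider the probability measure $P^*=\psi P_j/L$ and the set
$$R=\Big\{v\in U:\ P^*(x\in X_v)\ge\frac1{4W}\Big\}.$$

*Step 3: $R$ can be coloured cheaply.* By (5), every $v$ satisfies
$$P^*\big(x\in X_v\text{ and }\psi(\omega)<a^+(\omega,v)+\gamma_j\big)\le\frac1L\int1_{X_v}(x)\big(a^+(\omega,v)+\gamma_j\big)\,dP_j\le\frac{2\gamma_j}{L}\le\frac1{8W}.$$
Consequently
$$P^*\big(a^+(\omega,v)\le\psi(\omega)-\gamma_j\big)\ge\frac1{8W}\qquad\text{for all }v\in R.\tag{8}$$

For $\omega=(x,\mathbf D)$, define a measure $q_\omega$ of mass at most $1$ by the following experiment. Independently draw $S\sim\pi$, random edges of $\mathbf D$, and a uniform $\sigma\in\{0,1\}^j$. Output $Y=A_S\cap C_\sigma$ if $x\in X_S$, and output nothing otherwise. Then
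$$q_\omega\{Y:\mu(A_v\cap Y)<\theta_{j+1}\}=2^{-j}a(\omega,v),\qquad q_\omega\{Y:\mu(A_v\cap Y)<\theta_j\}=2^{-j}a^+(\omega,v).$$

Apply Lemma 5 to $P^*$, with thresholds $\theta_{j+1}$ and $\theta_j$ in place of $\theta$ and $\theta'$, and with
$$\xi=\frac1k,\qquad p=\frac1{8W},\qquad\varphi=2^{-j}\psi,\qquad\rho=2^{-j}\gamma_j\ge\gamma .$$
By (8), $A_v$ is heavy for every $v\in R$. We obtain at most $n$ elements $\omega$ such that every $v\in R$ satisfies $a(\omega,v)<\psi(\omega)\le\ell(\omega)$ for one of them. By (6), $\chi(G[R])\le\Delta n$.

*Step 4: the contradiction.* Take the weights that (H2) gives for $R$, and put $c=\min(1,\sum_vw_v1_{X_v})$. The weights are supported outside $R$, so
$$\int\psi(\omega)c(x)\,dP_j\le L\sum_vw_v\,P^*(x\in X_v)\le L/4 .$$
The $x$-marginal of $P_j$ is at most $\nu$, so (H2) and (7) give
$$\int\psi(\omega)(1-c(x))\,dP_j\le\lambda\eta\le L/2 .$$
Adding these gives $L\le3L/4$, which is impossible since $L>0$. This proves (4), and with it the Claim. ∎

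## 4. Proof of Theorem 1

To obtain (H2), we pass to an induced subgraph in which deleting a set of small chromatic number barely changes the value of a suitable linear program.

**Lemma 7.** Let $T$ be a function on the subsets of $V(G)$ with $T(\emptyset)=0$ and $1\le T(U)\le T_0$ for $U\ne\emptyset$. Let $K>0$. If $\chi(G)>K(1+4k\log T_0)$, then some nonempty $U\subseteq V(G)$ satisfies
$$T(U\setminus R)\ge(1-\eta)T(U)\quad\text{for all }R\subseteq U\text{ with }\chi(G[R])\le K.\tag{9}$$

*Proof.* Otherwise, start from $V(G)$ and repeatedly delete a set $R$ that violates (9). If vertices remain after $i$ deletions, then $1\le e^{-\eta i}T_0$. So at most $1+4k\log T_0$ deletions exhaust $G$, contradicting the assumption on $\chi(G)$. ∎

We will also *trim* sets. If $\mu(A_v)\ge\varepsilon$ for all $v$, replace $V$ by $V\times[0,1]$ with the product measure, and replace $A_v$ by $A_v\times[0,\varepsilon/\mu(A_v)]$. Passing to the atoms of the algebra these sets generate makes the space finite again. Now every set has measure exactly $\varepsilon$, and no cell has gained measure. Fractional matchings of the original sets remain fractional matchings of the trimmed sets.

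**Proposition 8.** Let $\tau\ge3$, and let $k,\Delta,t$ be positive integers.

(i) Suppose that $\tau^*\le\tau$ and
$$\chi(G)>C\Delta k^4(32\tau)^k\log^3\tau .$$
Then there are $k$ blocks whose random edges are shattered with probability at least $1/2$.

(ii) Suppose that $\mu$ is a probability measure on $V$ with $\mu(A_v)\ge1/\tau$ for all $v$, and that
$$\chi(G)>C\Delta k^4t^2\,\tau^{k+t}\,64^{(k+1)/t}\log^3\tau .$$
Then there are $k$ blocks such that, with probability at least $1/2$, all cells of their random edges have $\mu$-measure at least
$$\theta=\tfrac13\,\tau^{-k-1}\,64^{-(k+1)/t}.$$

*Proof of (i).* Let $T(U)$ be the fractional transversality of $\{A_v:v\in U\}$. Apply Lemma 7 with $T_0=\tau$ and $K=C_1\Delta k^3(32\tau)^k\log^2\tau$, where $C_1$ is a large absolute constant. We obtain a set $U$ satisfying (9).

Put $W=T(U)\in[1,\tau]$ and $\varepsilon=1/W$. Normalise an optimal fractional transversal for $U$ to a probability measure $\mu$, and trim the sets to measure $\varepsilon$. We apply Proposition 6 to $G[U]$ with $(X,\nu)=(V,\mu)$, $X_v=A_v$ and $\theta=\gamma/3$. Then (H1) is immediate.

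Since $W\varepsilon=1$, the quantities in (1) satisfy $y=O(k^2(32\tau)^k\log\tau)$ and $\log(2y/\gamma)=O(k\log\tau)$. So $\Delta n\le K$ when $C_1$ is large.

For (H2), let $w$ be an optimal fractional matching of the untrimmed sets indexed by $U\setminus R$. By linear programming duality and (9),
$$(1-\eta)W\le\sum_vw_v\le W .$$
Also $\sum_vw_v1_{X_v}\le1$ pointwise. Hence the integral in (H2) equals $\varepsilon\sum_vw_v\ge1-\eta$. Proposition 6 now gives (i).

*Proof of (ii).* Trim the sets to measure $\varepsilon=1/\tau$. Put
$$X=V^t,\qquad X_v=A_v^t,\qquad W=2\tau^t,\qquad\kappa=W\mu^{\otimes t}.$$
Thus $\kappa(X)=W$ and $\kappa(X_v)=2$. Define
$$T(U)=\min\{m(X):\ m\text{ a measure on }X,\ m\le\kappa,\ m(X_v)\ge1\text{ for all }v\in U\}.$$
The measure $\kappa/2$ is feasible, so $1\le T(U)\le\tau^t$ for $U\ne\emptyset$. Write $F_w=\sum_vw_v1_{X_v}$. Dualising the constraints $m(X_v)\ge1$ gives
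$$T(U)=\max_{w\in\mathbb R_{\ge0}^U}\Big(\sum_vw_v-\int(F_w-1)_+\,d\kappa\Big).\tag{10}$$

Define $\gamma,y,n$ by (1). Then
$$y=O\big(k^2\tau^{k+t}64^{(k+1)/t}\log\tau\big),\qquad\log(2y/\gamma)=O(kt\log\tau).$$
So Lemma 7 applies with $K=\Delta n$ and $T_0=\tau^t$. Let $U$ satisfy (9), let $m$ be optimal for $T(U)$, and put $\nu=m/T(U)$. Note that $\nu\le\kappa$.

If $\mu(A_S)<3\theta$, then
$$\nu(X_S)\le W\mu(A_S)^t\le W(3\theta)^t=\tfrac1{32}(64\tau^t)^{-k}\le\gamma .$$
This is (H1).

For (H2), let $w$ attain the maximum in (10) for $U\setminus R$. First,
$$0\le T(U\setminus R)\le\sum_vw_v-\int(F_w-1)\,d\kappa=W-\sum_vw_v ,$$
so $\sum_v w_v\le W$. Second,
$$\int\min(1,F_w)\,dm=\int F_w\,dm-\int(F_w-1)_+\,dm\ge\sum_vw_v-\int(F_w-1)_+\,d\kappa=T(U\setminus R).$$
Dividing by $T(U)$ and using (9) gives (H2). Now apply Proposition 6 to $G[U]$. ∎

**Proof of Theorem 1.** Take $k=d+1$ and $\Delta=4k^2$. A block on $N$ vertices has at least $\Delta N/2$ edges, so a random edge of it contains a given vertex with probability at most $2/\Delta$. Random edges of $k$ blocks therefore fail to be pairwise disjoint with probability at most $\binom k2\cdot4/\Delta<1/2$.

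So the conclusion of either part of Proposition 8 yields a shattered matching of $d+1$ edges. Part (i) now gives (a).

If $\log\tau>k$, then (b) follows from (a), since $k\le\sqrt{k\log\tau}$. If $\log\tau\le k$, use part (ii), with $\mu$ a normalised optimal fractional transversal and $t=\lceil\sqrt{k/\log\tau}\,\rceil$. Each of $\tau^t$, $64^{(k+1)/t}$ and $k^6t^2\log^3\tau$ is then $\exp(O(\sqrt{k\log\tau}))$. This gives (b). ∎

## 5. Proof of Theorem 3

As in [1], we pass from many shattered tuples of edges to trees by averaging.

Let $S$ witness that $H$ is near-acyclic, and let $T_1,\dots,T_k$ be the trees of $H-S$. We may assume $1\le k\le h$, taking $S=\emptyset$ if $H$ has no edges. Properly colour each tree with colours $0$ and $1$. For $s\in S$, choose $\sigma(s)\in\{0,1\}^k$ such that all neighbours of $s$ in $T_i$ have colour $\sigma_i(s)$.

Let $G$ have $N$ vertices and minimum degree at least $cN$. Let $A_v$ be the neighbourhood of $v$, and let $\mu$ be uniform on $V=V(G)$. Put
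$$\tau=1/c,\qquad\theta=\tfrac13(64\tau)^{-k-1},\qquad p=\tfrac12(\theta/2)^h,\qquad\Delta=\lceil10h/p\rceil .$$
Suppose that $\chi(G)>\tau^{Ch^2}$ with $C$ large. We find a copy of $H$ in $G$.

We have $N\ge\chi(G)\ge2h/\theta$, and Proposition 8(ii) applies with $t=1$. Let $D_1,\dots,D_k$ be the blocks it provides.

Choose random edges of these blocks, together with independent uniform vertices $y_s$ for $s\in S$. With probability at least $1/2$, every cell has at least $\theta N\ge2h$ vertices. So, with probability at least $p$, the $y_s$ are distinct and $y_s\in C_{\sigma(s)}$ for all $s$. Fix distinct vertices $y_s$ for which this event has conditional probability at least $p$.

Call $e\in E(D_i)$ *compatible* if $e^{\sigma_i(s)}$ is adjacent to $y_s$ for every $s\in S$. At least a fraction $p$ of the edges of each $D_i$ are compatible. So if $D_i$ has $N_i$ vertices, it has at least $p\Delta N_i/2\ge5hN_i$ compatible edges.

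We embed the trees in turn. To embed $T_i$, first delete from $D_i$ the vertices $y_s$ and the images of the earlier trees. This deletes at most $h$ vertices, so at least $4hN_i$ compatible edges remain. A random bipartition shows that there is a partition $(V_0,V_1)$ for which at least $hN_i$ of these edges have $e^0\in V_0$ and $e^1\in V_1$.

These edges contain a subgraph of minimum degree at least $h$. Embed $T_i$ greedily in this subgraph, with colour $0$ in $V_0$ and colour $1$ in $V_1$. By compatibility, every $y_s$ is adjacent to the images of all vertices of $T_i$ of colour $\sigma_i(s)$. Together with $s\mapsto y_s$, these embeddings give a copy of $H$. ∎

## 6. Proof of Theorem 2

We start with a Borsuk-type graph on the discrete cube and represent its vertices by sets, so that adjacent sets are almost disjoint. Random sparsification makes the paired VC-dimension small. Taking all large subsets of the sparsified sets turns almost-disjointness into disjointness.

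The notation of this section is independent of the earlier sections. Let $k=d+1$ be large. All estimates are uniform in $\tau\ge3$.

### Parameters

Put
$$L=\lceil k\log\tau\rceil,\quad h=k^7,\quad r=2hL,\quad m=2h^2L,\quad s=4h^2,\quad z=2\sqrt{L/h}.$$
Let $a=\Pr(Z\ge z)$, where $Z$ is a standard Gaussian variable. A change of variable and Jensen's inequality give
$$2a=e^{-z^2/2}\,\mathbb Ee^{-z|Z|}\ge e^{-z-z^2/2}.$$
Since $z^2\le8k^{-6}\log\tau$ and $\log\tau\ge1$, it follows that
$$\tau^{-4/k^3}\le2a\le1 .$$

Let $Q=\lceil k\tau\rceil$, and choose an integer $b$ such that $\beta=b/Q$ satisfies
$$\frac{1+1/k}{a\tau}\le\beta\le\frac{1+2/k}{a\tau}.$$
This is possible because the interval has length at least $1/Q$. As $\tau\ge3$ and $k$ is large, we have $1/\tau\le\beta\le1$.

Finally, put $n=\lfloor(2a\tau)^k\tau^{-1/k^2}/50\rfloor$. Then
$$n\le e^L,\qquad an\ge\frac{\tau^{k-6/k^2}}{200},\qquad\frac{2en\beta^k}{2^k}\le\tau^{-1/k^2}.\tag{11}$$
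The last inequality uses $(1+2/k)^k\le e^2$ and $2e^3<50$.

### The base graph

Let $\Gamma$ be the graph on $\{-1,1\}^m$ in which two vectors are adjacent if they agree in at most $r$ coordinates. We claim that
$$\text{every independent set of }\Gamma\text{ has size at most }e^{-L}2^m.\tag{12}$$

Let $I$ be a nonempty independent set. The Hamming distance between $I$ and $-I$ exceeds $r$. So the $1$-Lipschitz function $F(u)=\operatorname{dist}(u,I)$ vanishes on $I$ and exceeds $r$ on $-I$. Hence either $F\le\mathbb EF-r/2$ throughout $I$, or $F\ge\mathbb EF+r/2$ throughout $-I$.

The bounded differences inequality [11] says that a $1$-Lipschitz function on the $m$-cube deviates from its mean by at least $t$, in a given direction, with probability at most $e^{-2t^2/m}$. For $t=r/2$ this equals $e^{-L}$, which proves (12).

### The random sets

The ground set is $[n]$. Take independent standard Gaussian vectors $g_x\in\mathbb R^m$ for $x\in[n]$. Independently, take independent uniform residues $c(u,x)\in\mathbb Z/Q\mathbb Z$ for $u\in V(\Gamma)$ and $x\in[n]$. For $u\in V(\Gamma)$ and $j\in\mathbb Z/Q\mathbb Z$, define
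$$B_u=\{x:\langle u,g_x\rangle\ge z\sqrt m\},\qquad B_{u,j}=\{x\in B_u:\ c(u,x)+j\in\{1,\dots,b\}\}.$$
Every point of $B_u$ lies in exactly a fraction $\beta$ of the $Q$ sets $B_{u,j}$.

**Lemma 9.** With positive probability, all of the following hold.

1. $|B_u\cap B_v|\le s$ for every edge $uv$ of $\Gamma$.
2. $|B_u|\ge(1-\frac1{2k})an$ for every $u$.
3. For every matching $u_1v_1,\dots,u_kv_k$ of $\Gamma$ and all residues $j_i,j_i'$, the set $\bigcap_{i=1}^k(B_{u_i,j_i}\cup B_{v_i,j_i'})$ has fewer than $2^k$ points.

*Proof.* Different points $x$ behave independently. If $uv$ is an edge, then $\|u+v\|^2\le4r$, so the Gaussian tail bound gives
$$\Pr(x\in B_u\cap B_v)\le\Pr\big(\langle u+v,g_x\rangle\ge2z\sqrt m\big)\le e^{-z^2m/(2r)}=e^{-2L}.\tag{13}$$
Hence the first property fails with probability at most $4^m(ne^{-2L})^s\le4^me^{-2m}$.

The size of $B_u$ is binomial with mean $an$. By Chernoff's bound, the second property fails with probability at most $2^m\exp(-an/(8k^2))$. Here $m\le4k^{15}\log\tau$, while $an\ge\tau^{k-1}/200$.

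For the third property, fix the matching, the residues and a point $x$. By (13), $x$ lies in some $B_{u_i}\cap B_{v_i}$ with probability at most $ke^{-2L}\le k\tau^{-2k}\le\beta^k$. Condition on a value of $g_x$ for which this does not happen. Then $x$ lies in at most one of $B_{u_i}$ and $B_{v_i}$ for each $i$. The residues $c(\cdot,x)$ at the $2k$ distinct vertices are independent, so $x$ lies in the given intersection with conditional probability at most $\beta^k$.

Thus $x$ lies in the intersection with probability at most $2\beta^k$. By (11), the intersection has at least $2^k$ points with probability at most
$$\binom n{2^k}(2\beta^k)^{2^k}\le\Big(\frac{2en\beta^k}{2^k}\Big)^{2^k}\le\tau^{-2^k/k^2}.$$
There are at most $(2^mQ)^{2k}=\tau^{O(k^{16})}$ choices of the matching and the residues.

All three failure probabilities therefore tend to $0$ as $k\to\infty$, uniformly in $\tau\ge3$. ∎

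### The paired hypergraph

Fix an outcome as in Lemma 9. The vertices of $G$ are the sets $K\subseteq[n]$ with $|K|\ge n/\tau$ that are contained in some $B_{u,j}$. Any such $u$ is called a *label* of $K$. Two sets are adjacent in $G$ if they are disjoint and some label of one is adjacent in $\Gamma$ to some label of the other.

Giving every point weight $\tau/n$ shows that $\tau^*\le\tau$.

**The paired VC-dimension is at most $k-1=d$.** Suppose that edges $K_iK_i'$, for $i\in[k]$, are shattered. Their $2^k$ cells are nonempty and pairwise disjoint. Choose edges $u_iv_i$ of $\Gamma$ and residues such that $K_i\subseteq B_{u_i,j_i}$ and $K_i'\subseteq B_{v_i,j_i'}$.

If the edges $u_iv_i$ are pairwise disjoint, this contradicts Lemma 9(3). Otherwise, after renaming, $u_1=u_2$. Then the $2^{k-2}$ cells inside $K_1\cap K_2'$ all lie in $B_{u_2}\cap B_{v_2}$. Since $2^{k-2}>4k^{14}=s$ for large $k$, this contradicts Lemma 9(1).

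**The chromatic number exceeds $an/(4ks)$.** Suppose that $G$ is properly coloured with $M\le an/(4ks)$ colours. For each colour $i$, let $I_i$ be the set of all labels of vertices of colour $i$.

The isolated vertices of $\Gamma[I_i]$ form an independent set of $\Gamma$. Since $M<e^L$, (12) gives a vertex $u$ of $\Gamma$ that is not an isolated vertex of any $\Gamma[I_i]$. For each $i$ with $u\in I_i$, choose a neighbour $v_i\in I_i$ of $u$, and put
$$B=B_u\setminus\bigcup_{i:\,u\in I_i}B_{v_i}.$$
By Lemma 9(1) and (2),
$$|B|\ge\Big(1-\frac1{2k}\Big)an-Ms\ge\Big(1-\frac3{4k}\Big)an .$$
Averaging over $j$ gives a set $K=B\cap B_{u,j}$ with
$$|K|\ge\beta|B|\ge\Big(1+\frac1k\Big)\Big(1-\frac3{4k}\Big)\frac n\tau\ge\frac n\tau .$$

So $K$ is a vertex of $G$ with label $u$. Let $i$ be its colour. Then $u\in I_i$, so $v_i$ is defined, and some vertex $K'$ of colour $i$ has label $v_i$. Since $K'\subseteq B_{v_i}$, the sets $K$ and $K'$ are disjoint. Thus $KK'$ is a monochromatic edge, a contradiction.

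By (11), for all sufficiently large $d$,
$$f(\tau,d)\ge\chi(G)>\frac{an}{16k^{15}}\ge\frac{\tau^{k-6/k^2}}{3200\,k^{15}}\ge d^{-16}\,\tau^{d+1-1/d}.\qquad∎$$

The exact exponent of $\tau$ for fixed $d$ remains open. Theorems 1 and 2 determine it to within $1/d$ when $d\ge d_0$.
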